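\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ann}{\operatorname{An}}

\title{Stable models for germs on normal surface singularities:\\ a proof by lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Gignac and Ruggiero proved that a dominant non-invertible self-map of a normal surface singularity has arbitrarily high geometrically stable models, unless it is a finite germ inducing an irrational rotation at a cusp. We give a short proof of this theorem and of the underlying theorem on the convergence of valuations. The germ does not increase a natural length on the valuation space, so it must preserve the length of any arc that the iterates of a finite graph cover infinitely often. By the Riemann--Hurwitz formula such arcs cannot branch. The argument treats finite and non-finite germs together, and it uses neither the classification of log canonical singularities nor the smooth case of the theorem.
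\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $(X,x_0)$ be a germ of a normal complex surface, and let $f\colon (X,x_0)\to(X,x_0)$ be a dominant non-invertible holomorphic germ. Much can be learned about the iterates of $f$ by lifting them to a \emph{modification} $\pi\colon X_\pi\to (X,x_0)$, that is, to a proper map from a normal surface which is an isomorphism away from $x_0$. The lift $f_\pi$ is only meromorphic, and the orbit of an exceptional curve may fall into its indeterminacy set again and again. One calls $\pi$ \emph{geometrically stable} for $f$ if, for each exceptional prime $E$, the image $f_\pi^n(E)$ is an indeterminacy point of $f_\pi$ for only finitely many $n$. Our purpose is to give a simpler proof of the following theorem of Gignac and Ruggiero \cite{GR21}.

\begin{introthm}\label{thm:A}
Let $f$ be a dominant non-invertible self-map of a normal surface singularity $(X,x_0)$. Exclude the case where $(X,x_0)$ is a cusp, $f$ is finite, and $f$ induces an irrational rotation on the circle of valuations of the cusp. Then every modification is dominated by one which is geometrically stable for $f$ and has at most cyclic quotient singularities. After replacing $f$ by a suitable iterate, the dominating model can be taken smooth.
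\end{introthm}

Here $f$ is \emph{finite} if it contracts no curve to $x_0$, and a \emph{cusp} is a singularity resolved by a cycle of smooth rational curves. In the excluded case the conclusion fails \cite[\S8.3]{GR21}.

As in \cite{GR21}, and following the method of Favre and Jonsson \cite{FJ07,FJ11}, we work with the map $f_\bullet$ induced by $f$ on the space $\V$ of normalized semivaluations centered at $x_0$. This space carries the topology of pointwise convergence, called the weak topology. Theorem~\ref{thm:A} is deduced from the other central result of \cite{GR21}, which we also reprove.

\begin{introthm}\label{thm:B}
For every dominant non-invertible germ $f\colon(X,x_0)\to(X,x_0)$ there is a set $S\subset\V$, homeomorphic to a point, a closed interval or a circle, such that $f_\bullet(S)=S$ and $f_\bullet^n\nu\to S$ for every quasimonomial valuation $\nu$.
\end{introthm}

The original proof of Theorem~\ref{thm:B} has two branches. For non-finite germs, it uses a calculus of b-divisors to show that $f_\bullet$ strictly decreases an \emph{angular distance}. It then analyzes each type of fixed valuation, using the Jacobian formula to estimate the rate of contraction. For finite germs, it invokes Wahl's theorem \cite{Wah90,Fav10} that the singularity is log canonical and goes through the classification of such singularities. Quotient singularities are reduced to the smooth case, settled earlier in \cite{Rug12,GR14}. Recent related work includes \cite{Rug25}, which applies the result to germs of degree one, and \cite{Shi26}, which treats attraction rates in arbitrary regular local rings of dimension two. We know of no other proof of Theorems~\ref{thm:A} and~\ref{thm:B}.

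The proof given here rests on three observations.
\begin{enumerate}
\item For a length defined by an explicit formula on dual graphs, the slope of $f_\bullet$ is at most $1$, and slope $1$ forces total ramification. This takes one application of the projection formula.
\item By Riemann--Hurwitz, a connected graph on which all iterates have slope $1$ is an arc or a circle.
\item The lengths of the successive images of a dual graph form a non-increasing sequence. Hence all iterates have slope $1$ on any arc contained in infinitely many of these images.
\end{enumerate}
If there is such an arc, its maximal prolongation with slope $1$ gives the set $S$. If there is none, $S$ is a point. No rate of contraction has to be estimated.

Several ingredients come from earlier work. Our length is an infinitesimal form of the angular distance, and non-expansion, with a description of the equality case, is a main idea of \cite{GR21}. The pull-back of dual divisors is computed in \cite{Fav10,GR21}. Total ramification is used in \cite{FJ11} to confine fixed valuations to a segment. Composing $f_\bullet$ with the retraction onto a dual graph is a device from \cite{Jon15,GR21}. The invariant discs and annuli of \S\ref{sec:stab} go back to \cite{FJ07,FJ11,GR14,GR21}, and Proposition~\ref{prop:cusp} is a special case of Wahl's theorem, proved here in the spirit of \cite{Fav10} (see also \cite{Nak23}). What is new is the convergence argument of \S\ref{sec:dyn}, together with the direct route to it in \S\ref{sec:slopes}. No result of \cite{GR21} is used.

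The article is organized as follows. In \S\ref{sec:val} we list the standard facts we need and define the length. In \S\ref{sec:slopes} we compute slopes. Theorem~\ref{thm:B} is proved in \S\ref{sec:dyn}, and Theorem~\ref{thm:A} in \S\ref{sec:stab}. We end in \S\ref{sec:ex} with two examples and a remark on the scope of the method.

\section{Resolutions, valuation spaces, and lengths}\label{sec:val}

In this section and the next, $f\colon(X,x_0)\to(X,x_0)$ is any dominant germ.

\subsection{Intersection theory}

A resolution is \emph{good} if its exceptional divisor has simple normal crossings and any two exceptional primes meet at most once. The points of this divisor are then either \emph{nodes} or \emph{free} points. An exceptional $\mathbb R$-divisor $D$ is \emph{nef} if $D\cdot E\ge0$ for every exceptional prime $E$. We use the following classical fact \cite{Mum61}, \cite[\S3.5]{KM98}.

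\begin{itemize}
\item[(N)] On any resolution, the exceptional locus is connected, its intersection form is negative definite, and all coefficients of a nonzero nef exceptional divisor are negative.
\end{itemize}

Let $(\check E)$ be the basis dual to the exceptional primes. The coefficient of $E$ in an exceptional divisor $D$ is $D\cdot\check E$, so (N) gives $\check E\cdot\check F<0$ for all $E,F$. The divisors $\check E$ are compatible with pull-back. Hence the number
\[
\alpha(E):=-\check E^2>0
\]
does not depend on the resolution on which $E$ appears.

\begin{lem}\label{lem:alpha}
The numbers $\alpha(E)$, for all exceptional primes of all resolutions, have a positive lower bound.
\end{lem}
\begin{proof}
Fix a resolution, and let $E$ appear on a higher one, with $\eta$ the map between the two. Then $\eta^*\eta_*\check E$ is an orthogonal projection of $\check E$, so $\alpha(E)\ge-(\eta_*\check E)^2$. The numbers $\eta_*\check E\cdot F=\check E\cdot\eta^*F$ are integers, not all zero. Thus $\eta_*\check E$ is a nonzero vector of a fixed negative definite lattice.
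\end{proof}

\subsection{Skeleta and the induced map}

We regard semivaluations up to scaling, and we write $E$ also for the point of $\V$ defined by $\ord_E$. The following facts can be found in \cite[\S1.1]{Fav10}; they reduce to the smooth case \cite{FJ04,Jon15} at the points of one resolution.

\begin{itemize}
\item[(V1)] The dual graph of a good resolution embeds in $\V$, and its image $\Gamma$ is called a \emph{skeleton}. The edge of a node $E\cap F=\{x=y=0\}$ consists of the monomial valuations $\nu_{s,t}$ giving \emph{weights} $s,t\geq 0$ to $x,y$. These are divisorial if the ratio $s:t$ is rational, and are called \emph{irrational} otherwise. Blowing up a node subdivides an edge, and blowing up a free point attaches a new edge. The union $\HH$ of all skeleta is the set of \emph{quasimonomial} valuations.

\item[(V2)] For each skeleton $\Gamma$, the set $\HH\setminus\Gamma$ is a disjoint union of trees, each attached to $\Gamma$ at one divisorial point. They are collapsed by a continuous retraction $r_\Gamma\colon\V\to\Gamma$, which sends a valuation centered at a node to the monomial valuation with the same weights. These retractions identify $\V$ with $\varprojlim\Gamma$.

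\item[(V3)] Each finite nonempty set $\Sigma$ of divisorial points is the set of exceptional primes of a modification $X_\Sigma$, obtained from a good resolution by Grauert's contraction theorem \cite{Gra62}. The valuations in $\HH$ centered at a given closed point of the exceptional locus of $X_\Sigma$ form one connected component of $\HH\setminus\Sigma$.

\item[(V4)] Let $\xi\in\V\setminus\HH$. If we repeatedly blow up its center, infinitely many of the centers are free. They eventually leave the strict transform of any given irreducible curve, unless $\xi$ is the semivaluation of that curve.
\end{itemize}

Connectedness in $\HH$ always refers to paths in skeleta. A \emph{graph} is a compact connected subset of a skeleton, and an \emph{arc} is a graph homeomorphic to $[0,1]$. We will often use two consequences of (V2):
\begin{equation}\label{eq:retr}
\begin{aligned}
r_\Gamma^{-1}(z)&=\{z\}&&\text{if $z\in\Gamma$ is irrational},\\
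r_\Gamma(C)&=C\cap\Gamma&&\text{if $C\subset\HH$ is connected and meets $\Gamma$}.
\end{aligned}
\end{equation}
A \emph{direction} at $z\in\HH$ is a germ of an arc issuing from $z$. An irrational point has two directions, and the directions at $E$ are the points of the curve $E$. If $I$ is an arc inside an edge, the \emph{annulus} $\Ann(I)$ is the component of $\HH\setminus\partial I$ that contains the interior of $I$. It consists of the points of $\HH$ that retract to this interior.

For every good resolution $\pi$ there are good resolutions $\pi'$, as high as we like, for which the lift $\tilde f\colon X_{\pi'}\to X_\pi$ is holomorphic. Applying \cite[\S2]{FJ07} to the germs of $\tilde f$ gives the last fact we need.

\begin{itemize}
\item[(F)] The map $f_*\colon\nu\mapsto\nu\circ f^*$ induces a continuous map $f_\bullet\colon\V\to\V$. It sends divisorial points to divisorial points, irrational points to irrational points, and the semivaluations of contracted curves to divisorial points. If $f_\bullet E=E'$, and $E,E'$ appear on $X_{\pi'},X_\pi$ respectively, then $\tilde f$ maps $E$ onto $E'$, and $f_*\ord_E=k\ord_{E'}$, where $k$ is the coefficient of $E$ in $\tilde f^*E'$.
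\end{itemize}

From now on we write $f$ for $f_\bullet$, and preimages are taken in $\HH$. The preimages of $E'$ are the exceptional primes of $X_{\pi'}$ that map onto $E'$, so they are finite in number.

Say that a component of $\HH\setminus\Sigma$ is \emph{regular} if it contains no point of $f^{-1}(\Sigma)$. All but finitely many components are regular. The next criterion is standard (compare \cite[Prop.~3.2]{FJ07}).

\begin{lem}\label{lem:regular}
The lift of $f$ to $X_\Sigma$ is holomorphic at every point $p$ whose component is regular.
\end{lem}
\begin{proof}
Take a good resolution $\mu\colon X'\to X_\Sigma$ such that $\tilde f\colon X'\to X_\Sigma$ is holomorphic. By hypothesis, no curve of the connected fiber $\mu^{-1}(p)$ maps onto a curve. So $\tilde f$ is constant on this fiber, and it descends near $p$ by normality.
\end{proof}

\subsection{The length}

On the edge of a node $E\cap F$, set
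\begin{equation}\label{eq:length}
\alpha(s,t):=-(s\check E+t\check F)^2+st,\qquad
d\ell:=\frac{|s\,dt-t\,ds|}{\alpha(s,t)} .
\end{equation}
The function $\alpha$ is positive for $s,t\ge0$ not both zero, and $\alpha(1,0)=\alpha(E)$. The expression $d\ell$ is invariant under scaling, so it is a length element on the edge.

Let $G$ be the prime obtained by blowing up the node. If $s\ge t$, the valuation $\nu_{s,t}$ has weights $(s-t,t)$ at $E\cap G$. Since $\check G=\check E+\check F-G$, where $G^2=-1$ and $G$ is orthogonal to $\check E$ and $\check F$, we get
\[
-\big((s-t)\check E+t\check G\big)^2+(s-t)t=-(s\check E+t\check F)^2+st .
\]
The form $s\,dt-t\,ds$ is unchanged as well. Thus $\alpha$ and $d\ell$ do not depend on the resolution.

We obtain a length measure $\ell$ and a path metric $d$ on $\HH$. Each skeleton has finite length, $d$ induces its usual topology, and each $r_\Gamma$ is $1$-Lipschitz on $\HH$.

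\section{Slopes of the induced map}\label{sec:slopes}

Given a divisorial point $E$, we write $E'=f(E)$, we let $k$ be as in (F), and we let $e$ be the degree of the map of curves $E\to E'$.

\subsection{Local monomial form}

\begin{lem}\label{lem:monomial}
Let $v$ be a direction at $z\in\HH$. Then $v$ points along an edge of some skeleton which $f$ maps into an edge of another skeleton by an invertible linear map of the weights. Every short enough arc $I$ representing $v$ is mapped homeomorphically onto an arc, and
\[
f(\Ann(I))\subset\Ann(f(I)).
\]
The \emph{slope} of $f$, meaning its derivative with respect to length, is continuous along $I$. If $z=E$, and $m$ is the local degree of $E\to E'$ at the point $v$, then the slope at $E$ in the direction $v$ equals
\begin{equation}\label{eq:slope}
\frac{m\,\alpha(E)}{k\,\alpha(E')}.
\end{equation}
\end{lem}
\begin{proof}
Choose $\pi$ whose skeleton contains $f(z)$. If $z=E$, arrange also that $E'$ appears on $X_\pi$ and that the image of $v$ on $E'$ is a node. Next choose $\pi'$ such that $\tilde f\colon X_{\pi'}\to X_\pi$ is holomorphic, $v$ points along an edge, and the strict transforms of the contracted curves avoid all nodes. If $z=E$, we take $E$ to be a vertex.

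Let $p$ be the node of this edge. Then $\tilde f(p)$ is a node too; in the irrational case this holds because it is the center of $f(z)$. Near $p$, only exceptional curves map into the exceptional divisor. Hence, in coordinates adapted to the two nodes,
\[
\tilde f(x,y)=(x^ay^bu_1,\;x^cy^du_2)
\]
with $u_1,u_2$ units. The matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is invertible. Indeed, if $z$ is irrational, its image contains the weights of $f(z)$, which lie on no rational line. If $z=E=\{x=0\}$, and $E'$ is defined by the first coordinate, then $M=\left(\begin{smallmatrix}k&b\\0&m\end{smallmatrix}\right)$.

We can therefore multiply $x$ and $y$ by rational powers of the $u_i$ so as to make $u_1=u_2=1$. Distinct monomials now pull back to distinct monomials, so $f_*\nu_w=\nu_{Mw}$ for all weights $w$. Moreover, any valuation with weights $w$ at $p$ goes to a valuation with weights $Mw$, which gives the inclusion of annuli. By \eqref{eq:length} the slope at $\nu_w$ is $|\det M|\,\alpha(w)/\alpha(Mw)$. For $w=(1,0)$ this is \eqref{eq:slope}.
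\end{proof}

In particular $f$ acts on directions. By compactness, each graph is covered by finitely many arcs as in the lemma, so the image of a graph is a graph.

\subsection{Lengths do not increase}

\begin{prop}\label{prop:proj}
We have $e\,\alpha(E)\le k\,\alpha(E')$. If equality holds, then $f$ is finite, $E$ is the only preimage of $E'$, and $ke=\deg f$.
\end{prop}
\begin{proof}
Take a holomorphic lift $\tilde f$ between good resolutions on which $E$ and $E'$ appear. All coefficients of $\check E'$ are negative. So $\tilde f^*\check E'=D-C$, where $D$ is exceptional and $C$ is effective, with support the strict transforms of all contracted curves.

For an exceptional prime $G$ of the source, let $e_G$ be the degree of $G\to E'$ if $\tilde f(G)=E'$, and let $e_G=0$ otherwise. The projection formula gives $\tilde f^*\check E'\cdot G=e_G$. Hence $D=\sum_G(e_G+C\cdot G)\check G$. Comparing the coefficients of $E$, we find
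\[
k\,\alpha(E')=\sum_G(e_G+C\cdot G)\,(-\check G\cdot\check E)\ \ge\ e\,\alpha(E).
\]
Since every $-\check G\cdot\check E$ is positive, equality forces $C=0$ and $e_G=0$ for $G\ne E$. In that case $f$ is finite, and a point off $E'$ but near a general point of $E'$ has exactly $ke$ preimages.
\end{proof}

\begin{cor}\label{cor:lip}
All slopes of $f$ are at most $1$. Thus $f$ is $1$-Lipschitz on $\HH$ and does not increase $\ell$. If the slope at $E$ in some direction equals $1$, then $m=e$ for this direction, and equality holds in Proposition~\ref{prop:proj}.
\end{cor}
\begin{proof}
The slope \eqref{eq:slope} is the product of $m/e\le1$ and $e\alpha(E)/k\alpha(E')\le1$. Divisorial points are dense in every arc, and slopes are piecewise continuous.
\end{proof}

\subsection{Rigid graphs}

\begin{defi}
A graph with more than one point is \emph{rigid} if every iterate of $f$ has slope $1$ everywhere along it.
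\end{defi}

The image of a rigid graph is rigid, by the chain rule. The union of two rigid graphs that meet is also rigid.

\begin{prop}\label{prop:rigid}
Suppose that $f$ is non-invertible and that $L$ is a rigid graph. Then $f$ is finite, each divisorial point $E\in L$ is the only preimage of $f(E)$, and $L$ is an arc or a circle.
\end{prop}
\begin{proof}
The first two claims follow from Corollary~\ref{cor:lip}. A finite germ of degree one onto a normal germ is invertible, so $\delta:=\deg f\ge2$.

Suppose that $L$ has three directions at some point, which is then a divisorial point $E$. Let $E_n=f^n(E)$, and let $k_n,e_n$ be the integers attached to $f^n$ at $E$. Corollary~\ref{cor:lip}, applied to $f^n$, gives $e_n\alpha(E)=k_n\alpha(E_n)$ and $k_ne_n=\delta^n$. Therefore
\[
e_n^2=\delta^n\,\alpha(E_n)/\alpha(E),
\]
which tends to infinity by Lemma~\ref{lem:alpha}. The same corollary shows that $E\to E_n$ is totally ramified at three points. If $g(E)$ is the genus of $E$, the Riemann--Hurwitz formula yields
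\[
2g(E)-2\ge-2e_n+3(e_n-1)=e_n-3 .
\]
This is absurd for large $n$.
\end{proof}

\section{Dynamics on the valuation space}\label{sec:dyn}

From here on $f$ is non-invertible. This section proves the following precise form of Theorem~\ref{thm:B}.

\begin{thm}\label{thm:class}
There is a compact set $S\subset\V$, with $f(S)=S$, to which every orbit in $\HH$ converges weakly, and for which one of the following holds.
\begin{enumerate}
\item[(1)] $S$ is a point $\xi$, and $r_\Gamma f(r_\Gamma\xi)=r_\Gamma\xi$ for every skeleton $\Gamma$.
\item[(2)] The germ $f$ is finite, and $S$ contains all preimages of its divisorial points. Either $S$ is a circle in $\HH$ on which $f$ is a rotation or a reflection, or $S$ is a closed interval on which $f^2$ is the identity. In the latter case the interior of $S$ lies in $\HH$, and an endpoint that lies in $\HH$ is divisorial.
\end{enumerate}
\end{thm}

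Since $\V=\varprojlim\Gamma$, weak convergence $f^n\nu\to S$ amounts to $r_\Gamma f^n\nu\to r_\Gamma(S)$ for all large skeleta $\Gamma$. In checking this we may assume that $\nu\in\Gamma$.

\subsection{Persistent arcs}

\begin{defi}
An arc $J$ is \emph{persistent} if there is a skeleton $\Gamma$ such that $J\subset f^n(\Gamma)$ for infinitely many $n$.
\end{defi}

\begin{lem}\label{lem:persistent}
A persistent arc $J$ is rigid, and the orbit of some point of $J$ returns to $J$ infinitely often.
\end{lem}
\begin{proof}
The sequence $\ell_n=\ell(f^n\Gamma)$ is non-increasing, so it converges. Fix $j\geq1$. Whenever $J\subset f^n(\Gamma)$, we can estimate the images of $J$ and of its complement separately, and we get
\[
\ell_{n+j}\le\ell_n-\ell(J)+\ell(f^jJ).
\]
Letting $n\to\infty$ gives $\ell(f^jJ)\ge\ell(J)$. The slope of $f^j$ is piecewise continuous and at most $1$, so it equals $1$ along $J$.

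The second claim is Poincar\'e's recurrence argument. Infinitely many of the sets $\Gamma\cap f^{-n}(J)$ have length at least $\ell(J)$. As $\ell(\Gamma)<\infty$, some point belongs to infinitely many of them.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $\Gamma$ be a skeleton and $K\subset\Gamma$ a graph, possibly a point. Suppose that $r_\Gamma f^n(\Gamma)$ meets $K$ for all $n$, and that no arc of $\Gamma$ meeting $K$ in exactly one point is persistent. Then $r_\Gamma f^n\nu\to K$ for all $\nu\in\Gamma$.
\end{lem}
\begin{proof}
For small $\varepsilon$, the closed $\varepsilon$-neighborhood of $K$ in $\Gamma$ is obtained by attaching finitely many arcs of length $\varepsilon$ to $K$. If the connected set $r_\Gamma f^n(\Gamma)$ is not contained in this neighborhood, it contains one of these arcs. By \eqref{eq:retr}, so does $f^n(\Gamma)$. None of the arcs is persistent, so this happens for only finitely many $n$.
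\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

\noindent\emph{Case 1: no arc is persistent.}
Given a skeleton $\Gamma$, consider the $1$-Lipschitz map $\Phi=r_\Gamma\circ f\colon\Gamma\to\Gamma$. The set $K=\bigcap_n\Phi^n(\Gamma)$ is a graph with $\Phi(K)=K$. By \eqref{eq:retr}, every irrational point of $K$ belongs to $f(K)$. If $K$ had more than one point, density would give $K\subset f(K)$, and all arcs of $K$ would be persistent. So $K$ is a point $\xi_\Gamma$, the unique fixed point of $\Phi$.

Let $\Gamma'\supset\Gamma$ be another skeleton, with corresponding map $\Phi'$, and put $a=r_\Gamma\xi_{\Gamma'}$. The closed ball in $\Gamma'$ with center $\xi_{\Gamma'}$ and radius $d(\xi_{\Gamma'},a)$ is mapped into itself by $\Phi'$. It contains $a$, and $r_\Gamma$ collapses it to $a$. Hence $r_\Gamma\Phi'^{\,n}(a)=a$ for all $n$.

For $n=1$ this says that $a=\xi_\Gamma$. So the points $\xi_\Gamma$ are compatible with the retractions and define a point $\xi\in\V$. Taking $\Gamma'$ large enough to contain $f(\xi_\Gamma),\dots,f^n(\xi_\Gamma)$, we also obtain
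\[
r_\Gamma f^n(\xi_\Gamma)=\xi_\Gamma\qquad\text{for all }n .
\]
Lemma~\ref{lem:absorb} with $K=\{\xi_\Gamma\}$ now shows that every orbit in $\HH$ converges to $\xi$. By continuity $f(\xi)=\xi$, and (1) holds.

\medskip\noindent\emph{Case 2: some arc $J$ is persistent.}
Let $Z$ be the union of all rigid graphs containing $J$. For a skeleton $\Gamma\supset J$, the set $Z\cap\Gamma=r_\Gamma(Z)$ is connected. Its closure is rigid because slopes are piecewise continuous, so it is closed. By Proposition~\ref{prop:rigid} it is an arc or a circle. Consequently $Z$, parametrized by length, is an interval of $\mathbb R$ or a circle. Its closure in $\V$ is $S=\varprojlim(Z\cap\Gamma)$. This is $Z$ with any missing endpoints added, and $S\cap\HH=Z$.

By Lemma~\ref{lem:persistent} some $f^N(J)$ with $N\ge1$ meets $J$, and then $f^N(Z)\subset Z$. Let $g=f^N$ be \emph{any} iterate such that $g(Z)\subset Z$. On $Z$ the map $g$ has slope $1$. It cannot fold, since it is injective on divisorial points by Proposition~\ref{prop:rigid}. If $Z$ is a circle, $g$ is therefore a rotation or a reflection. If $Z$ is an interval, $g^2$ is a translation. In this case, sorting the return times of Lemma~\ref{lem:persistent} modulo $2N$ gives a point of $J$ that returns to $J$ infinitely often under $g^2$, so $g^2$ is the identity. Either way, every point of $Z$ is recurrent for $g$.

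Now let $\Gamma\supset J$ be a skeleton and $K=Z\cap\Gamma$. The set $r_\Gamma g^n(\Gamma)$ meets $K$, because $g^n(J)\subset Z$. An arc of $\Gamma$ that meets $K$ in exactly one point is not rigid, by the definition of $Z$. It is thus not persistent for $f$, nor for $g$. Lemma~\ref{lem:absorb}, applied to $g$, gives
\begin{equation}\label{eq:conv}
r_\Gamma g^n\nu\to Z\cap\Gamma\qquad\text{for all }\nu\in\Gamma .
\end{equation}
In particular, every $g$-recurrent point of $\HH$ lies in $Z$. The points of $f(Z)$ are $g$-recurrent, so $f(Z)\subset Z$, and we may take $g=f$ above. This proves that $f(S)=S$, that $f$ acts on $S$ as stated in (2), and, by \eqref{eq:conv}, that all orbits converge to $S$. The claims on finiteness and on preimages follow from Proposition~\ref{prop:rigid}.

Finally, suppose that an endpoint $z$ of $S$ were irrational. Near $z$, the map $f^2$ is given by a single linear map of the weights (Lemma~\ref{lem:monomial}). Being the identity on one side of $z$, it is the identity on both sides. Then $Z$ would extend beyond $z$, a contradiction.\qed

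\subsection{Circles occur only at cusps}

\begin{prop}\label{prop:cusp}
If $S$ is a circle, then $(X,x_0)$ is a cusp.
\end{prop}
\begin{proof}
On a resolution $\pi$, let $K_\pi$ be the exceptional $\mathbb Q$-divisor that has the same intersection numbers with exceptional primes as the canonical class. Write $A(E)-1$ for its coefficient along $E$. The log discrepancy $A(E)$ is independent of $\pi$, and blowing up a node $E\cap F$ produces a prime with log discrepancy $A(E)+A(F)$. So $A$ extends linearly in the weights on each edge, and $a=A/\sqrt\alpha$ is a continuous function on $S$.

Let $E\in S$ be divisorial, and take a holomorphic lift $\tilde f\colon X_{\pi'}\to X_\pi$ as in (F). Since $f$ is finite, $\tilde f^*K_\pi$ is exceptional. Let $R$ be the exceptional part of the ramification divisor of $\tilde f$; its coefficient along $E$ is $k-1$. The exceptional divisor $K_{\pi'}-\tilde f^*K_\pi-R$ is numerically equivalent to the rest of the ramification divisor, so it is nef. By (N), its coefficient $A(E)-kA(E')$ along $E$ is at most $0$.

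As $S$ is rigid, we also have $k^2\alpha(E')=ke\,\alpha(E)=\delta\,\alpha(E)$, where $\delta=\deg f\ge2$. It follows that $a\circ f\ge a/\sqrt\delta$ on $S$. Hence $\max_Sa\ge(\max_Sa)/\sqrt\delta$, that is, $\max_Sa\ge0$.

The circle $S$ lies in every skeleton. On a good resolution it therefore corresponds to a cycle $D$ of exceptional primes, at least one of which has $A\ge0$. Contract successively all $(-1)$-curves that are not components of $D$. This does not affect the nodes of the cycle. On the resulting resolution $\pi$, every component $E$ of $D$ satisfies
\[
(K_\pi+D)\cdot E=2p_a(E)-2+E\cdot(D-E)\ge0 ,
\]
and every other exceptional prime $F$ satisfies $K_\pi\cdot F\ge0$ and $D\cdot F\geq0$. So $K_\pi+D$ is nef and has a nonnegative coefficient. By (N) it is zero. Then $D\cdot F=0$ for every other prime $F$, so by connectedness there is no such prime. Moreover $p_a(E)=0$ and $E\cdot(D-E)=2$ for every $E$. Thus the exceptional divisor is a cycle of smooth rational curves.
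\end{proof}

\section{Algebraic stability}\label{sec:stab}

We now prove Theorem~\ref{thm:A}. By Theorem~\ref{thm:class} and Proposition~\ref{prop:cusp}, its hypothesis ensures that $f$ has finite order on $S$.

Call a finite set $\Sigma$ of divisorial points \emph{stable} if every orbit in $\HH$ visits each non-regular component of $\HH\setminus\Sigma$ only finitely often. The image of a prime $E$ under the lift of $f^n$ to $X_\Sigma$ is the center of the valuation $f^n(E)$. So Lemma~\ref{lem:regular} shows that $X_\Sigma$ is geometrically stable whenever $\Sigma$ is stable.

\subsection{Admissible sets and invariant annuli}

Fix a good resolution $\pi_0$, with skeleton $\Gamma_0$, that dominates the given modification. We are free to replace it by a higher one. Let $\Gamma$ be the skeleton of a good resolution dominating $\pi_0$. A finite set $\Sigma\subset\Gamma$ of divisorial points is \emph{admissible} if it contains the vertices of $\pi_0$ and all points of valence at least $3$ in $\Gamma$.

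\begin{lem}\label{lem:admissible}
If $\Sigma$ is admissible, then $X_\Sigma$ dominates $X_{\pi_0}$ and has at most cyclic quotient singularities.
\end{lem}
\begin{proof}
Blow up nodes until all points of $\Sigma$ are vertices. The primes to be contracted are exceptional over the smooth surface $X_{\pi_0}$, so they form trees of smooth rational curves. Each of them meets at most two other primes, so these trees are chains. A negative definite chain of smooth rational curves contracts to a smooth point or a cyclic quotient singularity \cite[III.5]{BHPV}.
\end{proof}

\begin{lem}\label{lem:annuli}
Let $v$ be a direction of period $q$ under $f$, and let $I_0$ be a short enough arc representing $v$. Put $I_j=f^j(I_0)$ for $0\le j<q$. Then $f(\Ann(I_j))\subset\Ann(I_{j+1})$, with indices taken modulo $q$.
\end{lem}
\begin{proof}
The arc $f^q(I_0)$ represents $v$ and is no longer than $I_0$, so it is contained in $I_0$. Now apply Lemma~\ref{lem:monomial} to each $I_j$.
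\end{proof}

\subsection{Construction of stable models}

It suffices to find a set $\Sigma$ which is both admissible and stable.

\medskip\noindent\emph{Case 1: $S=\{\xi\}$ with $\xi\notin\HH$.}
Since $\xi$ is fixed, it is not the semivaluation of a contracted curve. By (V4), we can choose a good resolution $\pi$ dominating $\pi_0$ on which the center $p$ of $\xi$ is free. We can then choose $\pi'$ dominating $\pi$, with skeleton $\Gamma'$, such that $\tilde f\colon X_{\pi'}\to X_\pi$ is holomorphic and the center $p'$ of $\xi$ is free and lies on no contracted curve. We have $\tilde f(p')=p$. Local equations $x$ and $x'$ of the exceptional divisors at $p$ and $p'$ satisfy $\tilde f^*x=x'^{\,k}\cdot\text{unit}$ for some $k\geq1$.

Let $T$ consist of $\ord_x$ and the semivaluations centered at $p$, normalized by $\nu(x)=1$. Pointwise comparison on the local ring at $p$ makes $T$ a tree rooted at $\ord_x$ \cite[\S3.9]{FJ04}. Let $E=r_{\Gamma'}\xi$ be the prime through $p'$, and let $U\subset T$ be the set of semivaluations centered at $p'$. This is the branch of $T$ above $E$ that contains $\xi$, and it is weakly open.

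If $\nu\in U$ is scaled so that $\nu(x')=1$, then $\nu\ge\ord_E$ on the local ring at $p'$. Both take the value $k$ on $\tilde f^*x$. Therefore
\[
f(\nu)\ge f(E)\quad\text{in $T$, for all }\nu\in U .
\]
Taking $\nu=\xi$ shows that $f(E)$ lies on the segment from the root to $\xi$. The part of this segment up to $E$ lies in $\Gamma'$, and the rest lies in $U$. By Theorem~\ref{thm:class}(1) we have $r_{\Gamma'}f(E)=E$. Also $f(E)\ne E$, since the orbit of $E$ tends to $\xi$. So $f(E)\in U$, and hence $f(U)\subset U$.

Let $\Sigma$ be the set of vertices of $\pi'$. The component $U\cap\HH$ is regular, and every orbit eventually stays in it. Thus $\Sigma$ is stable.

\medskip\noindent\emph{Case 2: $S=\{\xi\}$ with $\xi$ irrational.}
We may assume that $\xi\in\Gamma_0$. The map $f$ permutes the two directions at $\xi$. By Lemma~\ref{lem:annuli} there is an arc $I$, with divisorial endpoints and $\xi$ in its interior, which lies inside an edge of $\Gamma_0$ and satisfies $f(\Ann(I))\subset\Ann(I)$. Let $\Sigma$ consist of $\partial I$ and the vertices of $\pi_0$. It is admissible. The component $\Ann(I)$ is regular, and every orbit eventually stays in it. Thus $\Sigma$ is stable.

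\medskip\noindent\emph{Case 3: $S$ contains a divisorial point.}
We proceed in four steps.

\smallskip\noindent\emph{Step 1: an invariant set of vertices on $S$.}
We may assume that $\Gamma_0$ contains a point of $S$ together with its image. Put $K_0=S\cap\Gamma_0$ and $K=K_0\cup f(K_0)$. Then $f(K)=K$, and $K$ is a divisorial point, an arc with divisorial endpoints, or the whole circle $S$. Let $L=\Gamma_0\cup K$.

Blow up the centers of the endpoints of $K$ (or of $K$ itself, if it is a point) until these become vertices. Let $\Gamma\supset L$ be the resulting skeleton. A new point of valence at least $3$ can only arise when a free point is blown up. It then lies on the path from $\Gamma_0$ to an endpoint of $K$, hence in $L$. So the set $\Sigma_1$, consisting of the vertices that lie in $L$ and the orbits of those that lie in $K$, is admissible. The set $P=\Sigma_1\cap S$ satisfies $f(P)=P$.

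Consider a component of $\HH\setminus P$ that meets $S$. It is either the annulus between two consecutive points of $P$, or a tree attached at an endpoint of $K$ and disjoint from $L$. In both cases it contains no point of $\Sigma_1$, and it is entered from $P$ only by directions along $S$.

\smallskip\noindent\emph{Step 2: transverse directions.}
Call a direction at a point of $P$ \emph{transverse} if it does not point along $S$. The map $f$ sends transverse directions to transverse directions. This is trivial if $S$ is a point, and otherwise it follows from the statement on preimages in Theorem~\ref{thm:class}(2).

Only finitely many transverse directions point along $\Gamma$, or into a tree of $\HH\setminus\Gamma$ containing a point of $f^{-1}(P)$. Let $\mathcal C$ be the union of the periodic cycles that contain one of these directions. Blowing up the free points in $\mathcal C$, we enlarge $\Gamma$ so that all directions of $\mathcal C$ point along $\Gamma$. The set $\Sigma_1$ remains admissible.

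For every transverse direction $v$ along $\Gamma$, add to $\Sigma_1$ a divisorial point $b_v$ in the direction $v$, very close to its base point. On each cycle of $\mathcal C$, take for the $b_v$ the far endpoints of the arcs of Lemma~\ref{lem:annuli}. This gives an admissible set $\Sigma$ with $\Sigma\cap S=P$.

For $v$ transverse, let $U(v)$ be the component of $\HH\setminus\Sigma$ entered by $v$. It is a short annulus if $v$ points along $\Gamma$, and a tree otherwise. The sets $U(v)$ are pairwise disjoint and do not meet $S$.

\smallskip\noindent\emph{Step 3: regular components.}
First, every component $U$ of $\HH\setminus\Sigma$ that meets $S$ is regular. Indeed, such components exist only if $S$ is not a point, and then $f^{-1}(P)=P$. By Step 1 they are exactly the components of $\HH\setminus P$ that meet $S$. The set $f(U)$ is connected, avoids $P$ and meets $S$, so it lies in one of them.

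Second, if $v$ is transverse and periodic, then $f(U(v))\subset U(fv)$, so $U(v)$ is regular. For $v\in\mathcal C$ this is Lemma~\ref{lem:annuli}. For $v\notin\mathcal C$, both $U(v)$ and $U(fv)$ are components of $\HH\setminus P$, and $U(v)$ contains no preimage of $P$. The inclusion follows by connectedness.

\smallskip\noindent\emph{Step 4: orbits.}
Put $\Sigma'=\Sigma\cup f^{-1}(\Sigma)$, so that $\Sigma'\cap S=P$. For $v$ transverse, let $U'(v)\subset U(v)$ be the component of $\HH\setminus\Sigma'$ entered by $v$. Its image is connected and avoids $\Sigma$, so
\[
f(U'(v))\subset U(fv).
\]
Let $W$ be the union of $P$, of all the $U'(v)$, and of the components of $\HH\setminus\Sigma$ that meet $S$. If $\Gamma'$ is a skeleton containing $\Sigma'$, then $W\cap\Gamma'$ is a neighborhood of $r_{\Gamma'}(S)$ in $\Gamma'$, and $W$ contains every point of $\HH$ that retracts into it.

By Theorem~\ref{thm:class}, a given orbit $(\nu_n)$ therefore lies in $W$ for all $n$ beyond some $n_0$. By Step 3, the only non-regular components it can visit after time $n_0$ are of the form $U(v)$. Moreover, for $n\geq n_0$,
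\[
\nu_n\in U(v)\ \Longrightarrow\ \nu_n\in U'(v)\ \Longrightarrow\ \nu_{n+1}\in U(fv).
\]
So if the orbit visits $U(v)$ twice after time $n_0$, then $v$ is periodic, and $U(v)$ is regular by Step 3. Hence $\Sigma$ is stable.

\subsection{Smooth models for an iterate}

It remains to show that, for an iterate of $f$, we can take $\Sigma$ to be the set of all vertices of a good resolution. In Case 1 this already holds for $f$.

In Case 2, replace $f$ by $f^2$, which fixes both directions at $\xi$. Lemma~\ref{lem:annuli} then applies to each side separately, so any short enough arc around $\xi$ can serve as $I$. After enough blowups of nodes, the edge containing $\xi$ is such an arc.

In Case 3, first replace $f$ by an iterate that is the identity on $S$. In Step 1 we then have $L=\Gamma_0=\Gamma$, and $\Sigma_1$ is the set of all vertices. Define $\mathcal C$ as in Step 2, blow up its free points, and pass to a further iterate that fixes every direction of $\mathcal C$. The points $b_v$ can now be chosen independently, subject only to being close to $P$. So we blow up nodes on the transverse edges until the vertices adjacent to $P$ along them are close enough, and we let $\Sigma$ be the set of all vertices. The inclusions $f(U(v))\subset U(fv)$ for periodic $v\notin\mathcal C$ pass to iterates, and the rest of Steps 3 and 4 is unchanged. This completes the proof of Theorem~\ref{thm:A}.\qed

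\section{Examples and remarks}\label{sec:ex}

\begin{ex}
Let $f(x,y)=(x^a,y^b)$ on $(\mathbb C^2,0)$, with $ab>1$. On the line of monomial valuations we have $\alpha(s,t)=st$. So $\log(t/s)$ is a length parameter, and $f$ is the translation by $\log(b/a)$. Every arc of this line is rigid. If $a=b$, these arcs are persistent, and $S$ is the closure of the line. If $a\ne b$, the orbits on the line escape to infinity, no arc is persistent, and $S$ is the semivaluation of one of the axes. Thus a rigid arc need not be persistent.
\end{ex}

\begin{ex}
The germ $f(x,y)=(x^2,xy)$ is not finite, so it has no rigid graph and $S$ is a point. The exceptional curve $E$ of the blowup of the origin is fixed, with $k=2$ and $e=1$. Hence $S=\{E\}$, and the slope at $E$ is $1/2$ in every direction.
\end{ex}

\begin{rmk}
The convergence in Theorem~\ref{thm:B} is weak convergence, and this is all that Theorem~\ref{thm:A} requires. Gignac and Ruggiero also establish refinements of Theorem~\ref{thm:B}, notably convergence in the metric topology when the limit has finite skewness. Those refinements are neither used nor reproved here.
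\end{rmk}

\end{document}
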